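\documentclass{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZT{\mathbb{Z}[\sqrt{2}]}
\newcommand\DD{\mathcal{D}}
\newcommand\WW{\mathcal{W}}
\newcommand\mm{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\dd{\mathfrak{d}}
\newcommand\pp{\mathfrak{p}}
\newcommand\CL{\mathrm{Cl}}
\newcommand\Nm{\mathrm{N}}
\newcommand\ve{\varepsilon}
\newcommand\ow{\overline{w}}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[The $16$-rank of $\QQ(\sqrt{-8p})$]{A short proof of Milovic's theorem on the $16$-rank of $\QQ(\sqrt{-8p})$ for $p\equiv -1\bmod 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Milovic's theorem that the primes $p\equiv -1\bmod 4$ for which $16$ divides the class number of $\QQ(\sqrt{-8p})$ have density $1/16$. The proof uses no class field theory, and it lowers the exponent in the underlying sum over primes from $149/150$ to $19/20$.
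\end{abstract}

\maketitle

\section{Introduction and motivation}
For a prime $p\equiv -1\bmod 4$, write $\CL(-8p)$ for the class group of $\QQ(\sqrt{-8p})$ and $h(-8p)$ for its order. By genus theory the $2$-part of this group is cyclic. The first few powers of $2$ in $h(-8p)$ are detected by congruences: $4$ divides $h(-8p)$ exactly when $p\equiv -1\bmod 8$, and $8$ does exactly when $p\equiv -1\bmod 16$. These facts go back to R\'edei, Reichardt and Hasse. Milovic \cite{Mil} showed that half of the primes $p\equiv-1\bmod 16$ satisfy $16\mid h(-8p)$, as the Cohen--Lenstra heuristics suggest. We prove his result in the following sharper form.

\begin{theorem}\label{main}
For primes $p\equiv -1\bmod 16$, put $e_p=1$ if $16\mid h(-8p)$ and $e_p=-1$ if not. For all $\epsilon>0$ and $X>0$,
$$
\sum_{\substack{p\leq X\\ p\equiv -1\bmod 16}}e_p\ll_{\epsilon}X^{\frac{19}{20}+\epsilon}.
$$
Consequently, the primes $p\equiv -1\bmod 4$ with $16\mid h(-8p)$ have natural density $\frac1{16}$ among all primes.
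\end{theorem}

Together with Proposition~\ref{criterion} below, this contains Theorems 1 and 2 of \cite{Mil}, where the exponents are $199/200$ and $149/150+\epsilon$.

\subsection{Earlier work}
The starting point is a criterion of Leonard and Williams \cite{LW}: for a suitable representation $p=u^2-2v^2$, the sign $e_p$ is the Jacobi symbol $\leg vu$. Milovic proved it by computing Artin symbols in the $4$-Hilbert class field. Li and Xu \cite[\S4.1]{LX} later gave a short proof along the lines of \cite{LW}.

The harder task is to show that $\leg vu$ oscillates over primes. Milovic did this by Vinogradov's method of linear and bilinear sums, in the form of \cite[Proposition 5.2]{FIMR}, modelling his argument on the work of Friedlander and Iwaniec on Gaussian primes \cite{FI}. He needed two algebraic properties of the symbol. The first is its invariance when $u+v\sqrt2$ is multiplied by $(1+\sqrt2)^8$ \cite[Proposition 2]{Mil}, which he obtained from ring class fields and a computation of $2$-adic conductors. The second is a twisted multiplicativity \cite[Proposition 8]{Mil}, which he obtained by a long case analysis. The later papers known to us take these steps from \cite{Mil}: the invariance is quoted in \cite{Koy}, and the oscillation argument is reused in \cite[\S4.2]{LX} and \cite[\S\S4--5]{Mil2}.

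\subsection{Outline of the proof}
We keep Milovic's symbol and his use of Vinogradov's method, and we prove the criterion as Li and Xu do. The remaining steps are simplified as follows.

\begin{enumerate}
\item One exact product formula (Proposition~\ref{product}) replaces both algebraic properties. It makes explicit the sign in \cite[Proposition 8]{Mil}, whose model is \cite[Lemma 20.1]{FI}. A shift of variables removes the common divisor responsible for the case analysis, and the proof takes a few lines. Invariance under $(1+\sqrt2)^8$ is a special case, so class fields are not needed.
\item The linear sums are bounded by one P\'olya--Vinogradov completion, which is uniform over all arithmetic progressions. Small and large divisors need no separate treatment.
\item The bilinear sums are bounded by two applications of Cauchy's inequality and an exact orthogonality relation. Lengthening a variable by multiplicativity is a device from \cite[\S21]{FI}, and our weight function is a standard one from the large sieve. There are no lattice point error terms, and no residue symbols over $\QQ(\sqrt2)$.
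\end{enumerate}

We also deduce the sum over primes directly from Vaughan's identity, so that only textbook results are quoted. Throughout, implied constants depend at most on $\epsilon$, whose value may change from line to line, and $e(x)=e^{2\pi ix}$.

\section{Governing symbols}
The ring $\ZZT$ is a principal ideal domain with fundamental unit $\ve=1+\sqrt2$ of norm $-1$. Hence every non-zero ideal has a totally positive generator, unique up to powers of $\ve^2$. For $w=u+v\sqrt2$ we write $\ow=u-v\sqrt2$ and $\Nm w=u^2-2v^2$, and we call $w$ \emph{odd} if $u$ is odd. For $w$ odd and totally positive, put
$$
[w]=\leg vu.
$$
For odd positive $m$ and $n$, let $\langle m,n\rangle=(-1)^{(m-1)(n-1)/4}$, so that quadratic reciprocity reads $\leg mn=\langle m,n\rangle\leg nm$. This section proves the following two statements.

\begin{prop}[Leonard--Williams]\label{criterion}
Let $p\equiv-1\bmod 4$ be prime. Then $8\mid h(-8p)$ if and only if $p\equiv-1\bmod 16$. In that case, if $p=u^2-2v^2$ with $u>0$ and $u\equiv1\bmod 16$, then $e_p=\leg vu$.
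\end{prop}

\begin{prop}\label{product}
Let $w=a+b\sqrt2$ and $z=c+d\sqrt2$ be odd and totally positive. Put $wz=u+v\sqrt2$ and $n=\Nm w$. Then
$$
[wz]=\leg2a\langle a,u\rangle(-1)^{bd(d-1)/2}\,[w][z]\leg nu.
$$
\end{prop}

Taking $w=\ve^4=17+12\sqrt2$ gives $[\ve^4z]=\leg{12}{17}[z]=-[z]$. Therefore
\begin{equation}\label{unit}
[\ve^8z]=[z].
\end{equation}

\subsection{Preliminaries}
\subsubsection{Jacobi symbols}
If $d,t\in\ZZ$, and $m$ and $m+2td$ are odd and positive, then
\begin{equation}\label{shift}
\leg d{m+2td}=(-1)^{td(d-1)/2}\leg dm.
\end{equation}
For $d\equiv0,1\bmod 4$, this is the usual periodicity of $\leg d\cdot$ modulo $d$ \cite[Lemma 1.14]{Cox}. For $d\equiv2$ or $3\bmod 4$, write $\leg dm$ as $\leg2m\leg{2d}m$ or $\leg{-1}m\leg{-d}m$, respectively. Adding $2d$ to $m$ changes the sign of the first factor and preserves the second.

\subsubsection{Quadratic forms}
We view $\CL(-8p)$ as the group of classes of positive definite forms $(a,b,c)=ax^2+bxy+cy^2$ of discriminant $-8p$. We use three classical facts \cite[\S\S2--3]{Cox}.
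\begin{itemize}
\item Each class contains a form whose first coefficient is coprime to any given positive integer.
\item If $\gcd(a,b)=1$, the square of the class of $(a,b,c)$ contains a form with first coefficient $a^2$. If also $a\mid c$, it contains $(a^2,b,c/a)$.
\item The $2$-part of $\CL(-8p)$ is cyclic. A class representing an integer $m$ coprime to $2p$ is a square if and only if $\leg2m=1$.
\end{itemize}
By cyclicity, a class of order $2^k\geq2$ is a square if and only if $2^{k+1}\mid h(-8p)$.

\subsection{Proof of Proposition~\ref{criterion}}
This is the argument of \cite{LW} and \cite[\S4.1]{LX}. The class of $(2,0,p)$ has order $2$ and represents $p+2$, so $4\nmid h(-8p)$ if $p\equiv3\bmod8$. If $p\equiv-1\bmod8$, then $p$ splits in $\ZZT$, and $p=u^2-2v^2$ with $u>0$. Here $u$ and $v$ are odd, and $u$ is coprime to $pv$. Let $Q$ be the class of $(u,4v,2u)$. Its square contains $(u^2,4v,2)$, which is equivalent to $(2,0,p)$, so $Q$ has order $4$. Hence $8\mid h(-8p)$ if and only if $\leg2u=1$. Since $p\equiv u^2-2\bmod16$, this proves the first assertion.

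Now let $u\equiv1\bmod16$. Then $Q=R^2$ for a class $R$ of order $8$. Choose a form in $R$ whose first coefficient $m$ is coprime to $2pu$, and hence to the middle coefficient. Then $e_p=\leg2m$, and $Q$ represents $m^2$ primitively:
\begin{equation}\label{square}
m^2=ux^2+4vxy+2uy^2,\qquad \gcd(x,y)=1.
\end{equation}
Reduction modulo $4$ shows that $x$ is odd and $y=2y_1$ is even. We may assume $x>0$. As $m^2-ux^2=8y_1(vx+uy_1)$ is divisible by $16$, we have $m^2\equiv x^2\bmod16$, so $e_p=\leg2x$.

Modulo $u$, equation \eqref{square} reads $m^2\equiv4vxy$. Thus $xy$ is coprime to $u$ and $\leg vu=\leg xu\leg yu$. In particular $y\neq0$, since $u>1$. Let $y_0$ be the odd part of $|y|$. Reducing \eqref{square} modulo $x$ and modulo $y_0$ gives $\leg{2u}x=\leg u{y_0}=1$. Since $u\equiv1\bmod8$, reciprocity yields
$$
\leg vu=\leg ux\leg u{y_0}=\leg2x=e_p. \qed
$$

\subsection{Proof of Proposition~\ref{product}}
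If $\gcd(a,b)>1$, then $[w]=[wz]=0$, so assume $\gcd(a,b)=1$. We have $u=ac+2bd$, and comparing coefficients in $\ow(u+v\sqrt2)=nz$ gives
$$
av\equiv nd,\qquad 2bv\equiv-nc\pmod u.
$$
Let $|k|$ be the product of the primes that divide $u$ but not $a$, and choose the sign of $k$ so that $kb\geq0$. Put
$$
A=a+8kb,\qquad D=d-4kc.
$$
Then $A$ is odd and positive. It is coprime to $u$, because each prime factor of $u$ divides exactly one of $a$ and $8kb$. Moreover
$$
u=Ac+2bD,\qquad Av\equiv nD\pmod u.
$$
The first relation shows that $\gcd(A,D)=1$, and the second that
$$
[wz]=\leg Au\leg Du\leg nu.
$$
We evaluate the first two symbols using $u=Ac+2bD$, reciprocity and \eqref{shift}:
\begin{align*}
\leg Au&=\langle A,u\rangle\leg{2bD}A=\langle a,u\rangle\leg{2b}a\leg DA,\\
\leg Du&=(-1)^{bD(D-1)/2}\leg D{Ac}=(-1)^{bd(d-1)/2}\leg dc\leg DA.
\end{align*}
Since $\leg DA^2=1$, the formula follows. \qed

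\section{Sums over primes}
From now on, $\dd,\mm,\nn$ denote non-zero ideals of $\ZZT$, and $\Nm$ denotes their norm. There are $O(X)$ ideals of norm at most $X$ and $O(n^\epsilon)$ of norm $n$, and an ideal of norm $n$ has $O(n^\epsilon)$ divisors. Let $\mu$, $\Lambda$ and $*$ be the M\"obius function, the von Mangoldt function and Dirichlet convolution on ideals.

\subsection{Vaughan's identity}
The next statement is a routine form of Vinogradov's method; compare \cite[Chapters 24 and 28]{Dav} and \cite[\S5]{FIMR}.

\begin{prop}\label{sieve}
Let $|s_\nn|\leq1$. Suppose that, for every $\epsilon>0$,
\begin{equation}\tag{A}
\sum_{\Nm\nn\leq X,\ \dd\mid\nn}s_\nn\ll X^{\frac34+\epsilon}
\end{equation}
uniformly in $\dd$ and $X\geq1$, and
\begin{equation}\tag{B}
\sum_{\Nm\mm\leq M}\sum_{\Nm\nn\leq N}\alpha_\mm\beta_\nn s_{\mm\nn}\ll(MN)^{1+\epsilon}\min(M,N)^{-\frac14}
\end{equation}
uniformly in $M,N\geq1$ and complex coefficients with $|\alpha_\mm|,|\beta_\nn|\leq1$. Then
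$$
\sum_{\Nm\nn\leq X}\Lambda(\nn)s_\nn\ll X^{\frac{19}{20}+\epsilon}.
$$
\end{prop}

\begin{proof}
We may assume that $X>2$ and $X\in\frac12+\ZZ$. Put $Y=X^{1/5}$ and $S(f)=\sum_{\Nm\nn\leq X}f(\nn)s_\nn$. Let $f$ and $g$ be $O(X^\epsilon)$ on ideals of norm at most $X$.

If $f$ is supported on norms at most $Y$, then (A) and partial summation give
\begin{equation}\label{typeI}
|S(f*1)|+|S(f*\log\Nm)|\ll YX^{\frac34+\epsilon}=X^{\frac{19}{20}+\epsilon}.
\end{equation}
If $f$ is supported on norms in $(Y,X/Y]$, we claim that
\begin{equation}\label{typeII}
S(f*g)\ll X^{1+\epsilon}Y^{-\frac14}=X^{\frac{19}{20}+\epsilon}.
\end{equation}
Split the sum of $f(\mm)g(\nn)s_{\mm\nn}$ into $O(\log X)$ ranges $M<\Nm\mm\leq2M$, $\Nm\nn\leq X/M$, with $Y\leq M\leq X/Y$. The integer $k=\Nm(\mm\nn)$ satisfies $|\log(X/k)|\gg1/X$, so Dirichlet's discontinuous integral gives
$$
\mathbf 1_{k\leq X}=\frac1\pi\int_{-X^2}^{X^2}k^{it}\,\frac{\sin(t\log X)}t\,dt+O(X^{-1}).
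$$
The error terms contribute $O(X^\epsilon)$. For each $t$ we absorb $k^{it}$ into the coefficients and apply (B). The integration costs a factor $O(\log X)$, and \eqref{typeII} follows.

Write $\mu=\mu_0+\mu_1$ and $\Lambda=\Lambda_0+\Lambda_1$, where the index $0$ denotes restriction to norms at most $Y$. Expanding $\Lambda_1=\mu*1*\Lambda_1$ gives Vaughan's identity
$$
\Lambda=\Lambda_0+\mu_0*\log\Nm-(\mu_0*\Lambda_0)*1+\mu_1*(\Lambda_1*1).
$$
Trivially $S(\Lambda_0)\ll YX^\epsilon$, and \eqref{typeI} handles the second term. In the third term, $\mu_0*\Lambda_0$ is supported on norms at most $Y^2\leq X/Y$; we cut it at $Y$ and use \eqref{typeI} and \eqref{typeII}. In the last term, $\Lambda_1*1$ vanishes on norms at most $Y$, so $\mu_1$ may be restricted to norms in $(Y,X/Y]$ and \eqref{typeII} applies.
\end{proof}

\subsection{The symbol of an ideal}
Call $u+v\sqrt2$ \emph{normalized} if it is totally positive, $u\equiv1\bmod16$, and $v$ is odd. Its norm is then $\equiv-1\bmod16$.

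\begin{lemma}\label{normal}
Let $w$ be totally positive with $\Nm w\equiv-1\bmod16$. The integers $k$ for which $\ve^{2k}w$ is normalized form a single class modulo $4$, which depends only on $w$ modulo $16$.
\end{lemma}

\begin{proof}
If $u^2-2v^2\equiv-1\bmod16$, then $v$ is odd and $u\equiv\pm1\bmod8$. Multiplication by $\ve^2$ replaces $u$ by $3u+4v\equiv-u\bmod8$, and multiplication by $\ve^4$ replaces it by $17u+24v\equiv u+8\bmod16$. So the first coordinate of $\ve^{2k}w$ runs through the four classes $\pm1,\pm7\bmod16$ with period $4$.
\end{proof}

Define
\begin{equation}\label{defs}
s_\nn=\begin{cases}[w]&\text{if $\Nm\nn\equiv-1\bmod16$ and $w$ is a normalized generator of $\nn$,}\\ 0&\text{if $\Nm\nn\not\equiv-1\bmod16$.}\end{cases}
\end{equation}
By Lemma~\ref{normal} and \eqref{unit}, this is well defined. The next two sections prove (A) and (B) for this sequence.

\subsection{A fundamental domain}
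Identify $u+v\sqrt2$ with $(u,v)\in\RR^2$, and let $\|\cdot\|$ be the Euclidean length, so that $\|wz\|\ll\|w\|\|z\|$. Let $\DD$ be the set of totally positive $w\in\ZZT$ with $1\leq w/\ow<\ve^{16}$. As $\ve^8=577+408\sqrt2$, it consists of the lattice points in the sector $0\leq v<\frac{408}{577}u$.

Multiplying $w$ by $\ve^2$ multiplies $w/\ow$ by $\ve^4$. Hence each ideal has four generators in $\DD$, and if its norm is $\equiv-1\bmod16$, exactly one of them is normalized. For $w\in\DD$ we have $0\leq v<u\leq w$ and $w^2<\ve^{16}\Nm w$, so
\begin{equation}\label{size}
\|w\|\ll(\Nm w)^{1/2}.
\end{equation}

\section{Linear sums}
\begin{prop}\label{propA}
The sequence \eqref{defs} satisfies \textup{(A)}.
\end{prop}

The cancellation comes from the following form of the P\'olya--Vinogradov inequality.

\begin{lemma}\label{PV}
Let $u=rt^2$ be odd and positive, with $r$ squarefree. For every arithmetic progression $P$ of integers in $[0,u)$,
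$$
\sum_{v\in P}\leg vu\ll ur^{-1/2}\log2u.
$$
\end{lemma}

\begin{proof}
The indicator function of a residue class is an average of functions $e(\theta v)$ with coefficients of absolute value $1$. So it suffices to bound $\sum_{v\in I}\leg vue(\theta v)$ for real $\theta$ and intervals $I\subset[0,u)$.

For each prime power $\ell^j$ exactly dividing $u$, expand $\leg v\ell^j$ in additive characters modulo $\ell$. The coefficients have absolute value at most $1$. When $j$ is odd they are Gauss sums divided by $\ell$, of absolute value at most $\ell^{-1/2}$. By the Chinese remainder theorem,
$$
\leg vu=\sum_{h\bmod u}c_h\,e(hv/u)\qquad\text{with }|c_h|\leq r^{-1/2}.
$$
Summing the geometric series over $I$, we obtain the bound
\[
r^{-1/2}\sum_{h\bmod u}\min\left(u,\,|\sin\pi(\theta+h/u)|^{-1}\right)\ll r^{-1/2}u\log2u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propA}]
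The sum in (A) is the sum of $\leg vu$ over the normalized elements $u+v\sqrt2\in\DD\cap\dd$ of norm at most $X$. By \eqref{size}, these have $u\leq U$ for some $U\ll X^{1/2}$. Fix $u\equiv1\bmod16$. Membership in $\DD$ and the bound on the norm say that $v$ lies in a certain subinterval of $[0,u)$. The odd $v$ with $u+v\sqrt2\in\dd$ form a residue class, if there are any. By Lemma~\ref{PV}, the whole sum is therefore
\[
\ll X^\epsilon\sum_{rt^2\leq U}r^{1/2}t^2\ll X^\epsilon\sum_{t\leq U}t^2\left(\frac U{t^2}\right)^{3/2}\ll X^{\frac34+\epsilon}.\qedhere
\]
\end{proof}

\section{Bilinear sums}
\begin{prop}\label{propB}
The sequence \eqref{defs} satisfies \textup{(B)}.
\end{prop}

\subsection{A family of characters}
Let $\WW(M)$ be the set of odd $w=a+b\sqrt2\in\DD$ with $\gcd(a,b)=1$ and $\Nm w\leq M$. For such $w$, the norm $n=a^2-2b^2$ is coprime to $a$. Choose $\rho\in\ZZ$ with $a\rho\equiv2b\bmod n$. Then $\rho^2\equiv2$ and $a\equiv b\rho\bmod n$, so $\sqrt2\mapsto\rho$ defines a ring homomorphism $\ZZT\to\ZZ/n\ZZ$ that kills $\ow$. Consequently
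$$
\chi_w(c+d\sqrt2):=\leg{c+\rho d}n
$$
is completely multiplicative on $\ZZT$ and periodic modulo $\ow$.

In Proposition~\ref{product} we have $u\equiv a(c+\rho d)\bmod n$, so $\leg nu=\langle n,u\rangle\leg an\chi_w(z)$. Thus, for $z$ odd and totally positive,
\begin{equation}\label{factor}
[wz]=\pm\leg an[w][z]\,\chi_w(z),
\end{equation}
where the sign depends only on $w$ and $z$ modulo $8$.

\begin{lemma}\label{orth}
For $L\geq M\geq1$,
$$
\sum_{\substack{y\in\ZZT\\ \|y\|\leq L}}\Big(\sum_{w\in\WW(M)}\chi_w(y)\Big)^2\ll L^2M^{1+\epsilon}.
$$
\end{lemma}

\begin{proof}
Enlarging $L$ by a constant factor, we may assume that $L\geq CM$ for a large absolute constant $C$. Fix a smooth even function $\phi\geq0$ on $\RR^2$ with integral $2$, supported in $\|\xi\|\leq1/6$, and put $F=\widehat\phi^{\,2}$. Then $F$ is a non-negative Schwartz function, $F\geq1$ on the unit disc, and $\widehat F(\xi)=0$ for $\|\xi\|\geq1$. Our sum is at most
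\begin{equation}\label{expand}
\sum_{w_1,w_2\in\WW(M)}\ \sum_{y\in\ZZT}F(y/L)\,\chi_{w_1}(y)\chi_{w_2}(y).
\end{equation}

Fix $w_1$ and $w_2$, of norms $n_1$ and $n_2$, and put $q=\ow_1\ow_2$. The function $\chi=\chi_{w_1}\chi_{w_2}$ is periodic modulo the lattice $q\ZZT$, which has index $n_1n_2$. By \eqref{size}, the basis vectors $q$ and $q\sqrt2$ have length at most $CM\leq L$. A non-zero vector $\xi$ of the dual lattice has a non-zero integral inner product with one of them, so $\|L\xi\|\geq1$ and $\widehat F(L\xi)=0$. Poisson summation therefore gives, for every $y_0$,
$$
\sum_{y\equiv y_0\bmod q}F(y/L)=\frac{L^2\widehat F(0)}{n_1n_2}.
$$
So the inner sum in \eqref{expand} is exactly $L^2\widehat F(0)$ times the mean value of $\chi$ modulo $q$.

If $n_1n_2$ is not a square, some $t\in\ZZ$ has $\chi(t)=\leg t{n_1n_2}=-1$. Multiplication by $t$ permutes the classes modulo $q$, so the mean value is $0$. If $n_1n_2$ is a square, then $n_1=rt_1^2$ and $n_2=rt_2^2$ for some integers $r,t_1,t_2\geq1$. There are at most $\sum_{r\leq M}M/r$ such pairs $(n_1,n_2)$. They come from $O(M^{1+\epsilon})$ pairs $(w_1,w_2)$, each contributing $O(L^2)$.
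\end{proof}

\subsection{Proof of Proposition~\ref{propB}}
The estimate (B) is symmetric in $\mm$ and $\nn$, so assume $M\leq N$. Separating real and imaginary parts, assume also that the $\beta_\nn$ are real.

Choose one generator $w\in\DD$ for each $\mm$ and one generator $z\in\DD$ for each $\nn$. It suffices to bound the part $B$ of the sum in which $w$ and $z$ lie in fixed classes modulo $16$. If $\Nm(wz)\not\equiv-1\bmod16$ on these classes, then $B=0$. Otherwise, by Lemma~\ref{normal}, we can multiply every $z$ by the same unit $\ve^{2k}$, with $0\leq k\leq3$, so that all the products $wz$ are normalized. Then $s_{\mm\nn}=[wz]$, and still $\|z\|\ll N^{1/2}$.

Now $[wz]=0$ unless $w\in\WW(M)$, and the sign in \eqref{factor} is constant. With $b_z=\beta_{(z)}[z]$, we get
$$
|B|\leq\sum_{w\in\WW(M)}\Big|\sum_zb_z\chi_w(z)\Big|.
$$
By Cauchy's inequality and the multiplicativity of $\chi_w$,
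$$
|B|^2\ll M\sum_{w\in\WW(M)}\Big(\sum_zb_z\chi_w(z)\Big)^2=M\sum_y\gamma_y\sum_{w\in\WW(M)}\chi_w(y),
$$
where $\gamma_y=\sum_{z_1z_2=y}b_{z_1}b_{z_2}$. These coefficients are supported on $\|y\|\ll N$. Since the $z$ generate distinct ideals, the divisor bound gives $\gamma_y\ll N^\epsilon$. A second application of Cauchy's inequality, with Lemma~\ref{orth}, yields
$$
|B|^2\ll M\left(N^{2+\epsilon}\right)^{1/2}\left(N^2M^{1+\epsilon}\right)^{1/2}.
$$
Hence $B\ll M^{3/4}N^{1+\epsilon}$, which proves (B). \qed

\section{Counting primes}
We can now prove Theorem~\ref{main}. By Propositions~\ref{sieve}, \ref{propA} and \ref{propB},
$$
\sum_{\Nm\nn\leq X}\Lambda(\nn)s_\nn\ll X^{\frac{19}{20}+\epsilon}.
$$
Proper powers of prime ideals contribute $O(X^{1/2+\epsilon})$. A prime ideal of norm $\equiv-1\bmod16$ has prime norm, since $-1$ is not a square modulo $16$. Conversely, each prime $p\equiv-1\bmod16$ is the norm of exactly two prime ideals $\pp$, and both satisfy $s_\pp=e_p$ by Proposition~\ref{criterion}. Thus
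$$
\sum_{\substack{p\leq X\\ p\equiv-1\bmod16}}e_p\log p\ll X^{\frac{19}{20}+\epsilon},
$$
and partial summation removes the factor $\log p$.

Finally, by the first assertion of Proposition~\ref{criterion}, the number of primes $p\leq X$ with $p\equiv-1\bmod4$ and $16\mid h(-8p)$ is
$$
\sum_{\substack{p\leq X\\ p\equiv-1\bmod16}}\frac{1+e_p}2=\frac12\,\pi(X;16,-1)+O\big(X^{\frac{19}{20}+\epsilon}\big).
$$
By the prime number theorem for arithmetic progressions, this is asymptotic to $\pi(X)/16$. \qed

\end{document}
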